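\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[numbers,sort&compress]{natbib}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\title{Dressing by interpolation for the Gerdjikov-Ivanov equation and the resolution of higher-order solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The zero solution of the Gerdjikov-Ivanov equation is dressed with any finite number of poles of any orders, including poles embedded in the continuous spectrum. Every resulting solution is shown to split, as $t\to\pm\infty$ and in all Sobolev norms, into solitons and bound states with simple poles, whose positions and phases are explicit. A pole of order $n$ off the continuous spectrum yields $n$ solitons that separate logarithmically. An embedded one yields $n$ algebraic solitons that separate like $|t|^{1/2}$, at rates given by the real zeros of a polynomial of degree $n^2$. We prove that there are exactly $n$ such zeros, which also settles a conjecture of Zhao, He, Feng and Pelinovsky on the massive Thirring model.

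{\bf PACS Codes:} 02.30.Ik, 02.30.Jr, 05.45.Yv
\end{abstract}

\section{Introduction}

The subject of this paper is the Gerdjikov-Ivanov (GI) equation \cite{GI}
\begin{equation}\label{a1}
iq_t+q_{xx}-iq^2\bar q_x+\frac12|q|^4q=0
\end{equation}
for a complex function $q(x,t)$ on the line. It is gauge equivalent to the derivative nonlinear Schr\"odinger equation \cite{KN}. Its solitons have been constructed by the bilinear method \cite{KSS} and by Darboux transformations \cite{Fan}. Besides exponentially decaying solitons it has algebraic ones, which decay like $1/x$ and belong to eigenvalues embedded in the continuous spectrum. Soliton resolution was proved in \cite{JLPS} for generic data, a class that excludes both multiple and embedded eigenvalues.

Multiple eigenvalues give higher-order solitons. Yang, Zhu and Wang \cite{YZW} adapted the dressing method of \cite{Len} to poles of order two and left the explicit form for higher orders open. Determinant formulas are now available for poles of any order off the continuous spectrum \cite{ZF} (see also \cite{PC}), and higher-order algebraic solitons have been obtained from degenerate Darboux transformations \cite{GLL,ZXLZ}. Less is known about their dynamics. For the cubic nonlinear Schr\"odinger equation, Schiebold \cite{Sch} proved that a pole of order $n$ produces $n$ solitons on logarithmic curves, and the Hirota equation is treated in \cite{ZL}. For embedded poles, the asymptotic results known to us are either restricted to low orders \cite{GLL,ZXLZ,HHP} or conditional. The closest is that of Zhao, He, Feng and Pelinovsky \cite{ZHFP}, for one embedded pole of order $n$ in the massive Thirring model. They obtain the mass and the time scale of the scattering under the assumption that a certain polynomial has exactly $n$ real roots. They check this numerically for $n\le6$ and conjecture it in general.

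Here we determine the large-time behavior of the higher-order solitons of (\ref{a1}) for any number of poles of any orders. Poles of both kinds may occur together, and their velocities may coincide. The main result, Proposition \ref{p5}, is a decomposition on the whole line with explicit positions and phases and with a remainder that tends to zero in every Sobolev space. Its ingredients include an exact formula for the mass and the count of real roots conjectured in \cite{ZHFP}.

The dressing factor is obtained from one scalar interpolation problem. Constructing solitons from the uniqueness of such a problem is a classical idea \cite{Kri,Date}, and the determinant in Proposition \ref{p1} is a form of the double Wronskians used in \cite{KSS,ZHFP}. What is new is the asymptotic analysis. The interpolating polynomials are bounded uniformly in $(x,t)$, so their limits can be identified one pole at a time by Pad\'e approximation. The mass formula then shows that nothing is left between the solitons.

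\section{Lax representation}

The spatial part of the Lax pair of (\ref{a1}) is
\begin{equation}\label{b1}
\psi_x+ik^2\sigma_3\psi=\Big(kQ+\frac i2|q|^2\sigma_3\Big)\psi,\qquad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},
\end{equation}
where $\sigma_2,\sigma_3$ denote the Pauli matrices. The temporal part will not be needed, since we verify (\ref{a1}) directly. We put
$$\lambda=k^2,\qquad \theta(\lambda)=\lambda x+2\lambda^2t,\qquad A^*(\lambda)=\overline{A(\bar\lambda)}.$$
The seed $q=0$ has the eigenfunction $e^{-i\theta\sigma_3}$, and the continuous spectrum is $\lambda\in\mathbb R$.

The \emph{spectral data} consist of distinct points
$$\lambda_j=\alpha_j+i\eta_j\neq0,\qquad 0<\arg\lambda_j\le\pi,\qquad j=1,\dots,J,$$
together with orders $n_j\ge1$ and polynomials $\gamma_j(\lambda)$. We call $\lambda_j$ \emph{embedded} if $\eta_j=0$, and in that case $\gamma_j$ must have real coefficients. Let
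$$N=\sum_jn_j,\qquad \chi=\prod_j(\lambda-\lambda_j)^{n_j},\qquad R=\chi\chi^*.$$
Near the zeros of $R$ we define, with the principal square root,
\begin{equation}\label{b2}
\rho=\begin{cases}(-\lambda)^{1/2}\,e^{i(2\theta+\gamma_j)}&\text{near }\lambda_j,\\
(-\lambda)^{1/2}\,e^{i(2\theta+\gamma_j^*)}&\text{near }\bar\lambda_j,\end{cases}
\qquad\text{so that}\quad \rho\rho^*=-\lambda .
\end{equation}
For a polynomial $S$, we write $A\equiv B \pmod S$ if $(A-B)/S$ is holomorphic at the zeros of $S$. Only the class of $\rho$ modulo $R$ will matter, so $\gamma_j$ contributes $2n_j$ real parameters.

\section{The dressing transformation}

Call a pair of polynomials $(A,B)$ \emph{admissible} if $A\equiv\rho B\pmod R$. Sums and polynomial multiples of admissible pairs are admissible. By (\ref{b2}), so is the \emph{reflected pair} $(-\lambda B^*,A^*)$, and
\begin{equation}\label{c1}
AA^*+\lambda BB^*\equiv0\pmod R.
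\end{equation}
If $A$ and $B$ have degree less than $N$, the left side of (\ref{c1}) has degree less than $2N$ and must vanish. Taking $\lambda>0$ gives $A=B=0$. Thus \emph{an admissible pair of degree less than $N$ is zero}.

Admissibility amounts to $2N$ linear equations. Hence for every real $(x,t)$ there is exactly one admissible pair of the form
\begin{equation}\label{c2}
E=\lambda^N+e_1\lambda^{N-1}+\dots+e_N,\qquad F=f_0\lambda^{N-1}+\dots+f_{N-1},
\end{equation}
and its coefficients are real-analytic in $(x,t)$. We write $f=f_0$ and $f_N=0$. From (\ref{c1}),
\begin{equation}\label{c3}
EE^*+\lambda FF^*=R.
\end{equation}
Evaluating (\ref{c3}) on $1\le\lambda\le2$ shows that the coefficients of $E$ and $F$ are bounded by a constant that depends only on $R$.

Since $\rho_x=2i\lambda\rho$, the pair $(E_x,F_x+2i\lambda F)$ is admissible. Subtracting $2if(-\lambda F^*,E^*)+2i|f|^2(E,F)$ lowers its degree below $N$. Therefore
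\begin{equation}\label{c4}
E_x=2i|f|^2E-2if\lambda F^*,\qquad F_x=-2i\lambda F+2i|f|^2F+2ifE^*.
\end{equation}
The coefficients of $\lambda^{N-1}$ in (\ref{c4}) are
$$e_{1,x}=2i|f|^2e_1-2if\bar f_1,\qquad f_x=-2if_1+2i|f|^2f+2if\bar e_1,$$
and together they give $e_{1,x}=-f\bar f_x-2i|f|^4$.

Next we apply $i\partial_t+\partial_x^2$, which annihilates $\rho^{-1}$, to $\rho^{-1}E\equiv F$. This shows that $(iE_t+E_{xx}-4i\lambda E_x,\ iF_t+F_{xx})$ is admissible. By the same degree argument, this pair equals $-4ie_{1,x}(E,F)$. Hence
$$if_t+f_{xx}=-4ie_{1,x}f=4if^2\bar f_x-8|f|^4f,$$
which is (\ref{a1}) for $q=2f$.

The corresponding dressing factor is
\begin{equation}\label{c5}
G(k)=\frac1{\chi(\lambda)}\begin{pmatrix}E&-ikF\\-ikF^*&E^*\end{pmatrix}.
\end{equation}
Indeed, (\ref{c4}) says that $Ge^{-i\theta\sigma_3}$ solves (\ref{b1}). Also $G(\infty)=I$ and $\sigma_3G(-k)\sigma_3=G(k)$, while (\ref{c3}) gives
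$$G^{-1}(k)=G^\dagger(\bar k),\qquad \sigma_2G^T\sigma_2=(\chi^*/\chi)\,G^{-1}.$$
The last identity is the relation that was sought in \cite{YZW} for multiple poles.

\begin{proposition}\label{p1}
Let $\mu_r$ be the sum of the residues of $\lambda^r\rho/R$ at the zeros of $R$, and let $\tau_n=\det(\mu_{r+s})_{r,s=0}^{n-1}$, $\tau_0=1$. Then $\tau_N$ has no zeros for real $(x,t)$, and
\begin{equation}\label{c6}
q=2f=2\,\frac{\tau_{N-1}}{\tau_N}
\end{equation}
solves (\ref{a1}). For every integer $s\ge0$ there is $C_s$, depending only on $R$ and $s$, such that
\begin{equation}\label{c7}
\|q(\cdot,t)\|_{H^s}\le C_s\|q(\cdot,t)\|_{L^2}.
\end{equation}
\end{proposition}
Proof: Given $F$ of degree less than $N$, let $E$ be the polynomial of degree less than $2N$ with $E\equiv\rho F\pmod R$. The coefficient of $\lambda^{-r-1}$ in the expansion of $E/R$ at infinity is $\sum_s\mu_{r+s}f_{N-1-s}$. So $E$ is monic of degree $N$ exactly when these sums equal $\delta_{r,N-1}$ for $0\le r<N$. We have seen that this system has a unique solution. Thus $\tau_N\ne0$, and Cramer's rule gives (\ref{c6}).

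The system (\ref{c4}) is polynomial in the bounded coefficients of $E,F$ and their conjugates. Hence all their $x$-derivatives are bounded as well. Its second equation reads $f_{r,x}=-2if_{r+1}+\beta_rf$, where $\beta_r=2i(\bar ff_r+\bar e_{r+1})$. Since $f_N=0$, it follows that
$$\partial_x^Nf=\sum_{r=0}^{N-1}(-2i)^r\,\partial_x^{N-1-r}(\beta_rf).$$
Therefore $\|f\|_{H^{s+1}}\le C(\|f\|_{L^2}+\|\partial_x^Nf\|_{H^{s+1-N}})\le C'\|f\|_{H^s}$, and (\ref{c7}) follows by induction. \quad$\blacksquare$

\medskip
For $N=1$ and $\varphi=2\theta+\gamma_1$, formula (\ref{c6}) gives the two kinds of soliton:
\begin{align}
q&=-\frac{4\eta_1e^{-i\,{\rm Re}\,\varphi(\lambda_1)}}{k_1e^{-{\rm Im}\,\varphi(\lambda_1)}+\bar k_1e^{{\rm Im}\,\varphi(\lambda_1)}},\quad k_1=\lambda_1^{1/2},&&\text{if }\eta_1>0,\label{c8}\\
q&=-\frac{4|\lambda_1|^{1/2}e^{-i\varphi(\lambda_1)}}{1-2i|\lambda_1|\varphi'(\lambda_1)},&&\text{if }\eta_1=0.\label{c9}
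\end{align}

\section{Analysis of the eigenfunctions near multiple poles}

Fix $j$ and write $n=n_j$, $z=\lambda-\lambda_j$ and $h=(-\lambda)^{1/2}e^{i\gamma_j}$. Near $\lambda_j$,
\begin{equation}\label{d1}
\rho=h\,e^{2i\theta(\lambda_j)}e^{i(az+bz^2)},\qquad a=2(x+4\lambda_jt),\quad b=4t.
\end{equation}
We define $c_r$ and $P_n$ by
\begin{equation}\label{d2}
e^{i(az+bz^2)}=\sum_{r\ge0}c_r(a,b)z^r,\qquad
P_n(\xi)=i^{-n}\det\big(c_{r+s+1}(\xi,1)\big)_{r,s=0}^{n-1}.
\end{equation}
Up to scaling and a rotation of the variable by $\pi/4$, $P_n$ is the generalized Hermite polynomial $H_{n,n}$ \cite{NY,MR}. Its zeros are known to be simple. What we need is the number of real ones.

\begin{proposition}\label{p2}
The polynomial $P_n$ is real, has degree $n^2$, and has exactly $n$ real zeros $\xi_{n,0}<\dots<\xi_{n,n-1}$. They are simple. The numbers
\begin{equation}\label{d3}
\omega_{n,m}=\frac{\det\big(c_{r+s}(\xi_{n,m},1)\big)_{r,s=0}^{n-1}}{\det\big(c_{r+s+2}(\xi_{n,m},1)\big)_{r,s=0}^{n-2}}
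\end{equation}
are well defined and have modulus one. (An empty determinant is $1$.)
\end{proposition}
The proof is in the Appendix.

For $0\le m\le n_j-1$ we put $m'=n_j-1-m$ and define the \emph{trajectory}
\begin{equation}\label{d4}
x_{jm}(t)=-4\alpha_jt+\begin{cases}\dfrac{m-m'}{2\eta_j}\log|t|,&\eta_j>0,\\[2mm]
\xi_{n_j,m}|t|^{1/2},&\eta_j=0.\end{cases}
\end{equation}
To it we attach, near $\lambda_j$, the factor
\begin{equation}\label{d5}
w_{jm}=\begin{cases}(-1)^m\dfrac{m'!}{m!}\,(16i\eta_j^2t)^{m-m'},&\eta_j>0,\\[2mm]
\omega_{n_j,m}^{\,{\rm sgn}\,t}\exp\big(-2i\xi_{n_j,m}|t|^{1/2}(\lambda-\lambda_j)\big),&\eta_j=0.\end{cases}
\end{equation}
Near $\bar\lambda_j$ it is defined by $w_{jm}w_{jm}^*=1$. We also write $R_j=(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$.

\begin{proposition}\label{p3}
Consider a sequence of points $(x,t)$ with $t\to+\infty$ or $t\to-\infty$ and $x=O(|t|)$, along which $(E,F)\to(E_\infty,F_\infty)$. Fix $j$. Suppose that $x-x_{jm}(t)$ tends to $+\infty$ for $p$ values of $m$, tends to $-\infty$ for $p'$ values, and equals a constant $y$ for the remaining value, if there is one. Let $\pi_j=(\lambda-\lambda_j)^p(\lambda-\bar\lambda_j)^{p'}$.

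{\rm(i)} There are polynomials $\hat E,\hat F$ with $E_\infty=\pi_j\hat E$ and $F_\infty=\pi_j^*\hat F$.

{\rm(ii)} Suppose that $x=x_{jm}(t)+y$ and that $e^{2i\,{\rm Re}\,\theta(\lambda_j)}$ converges. Then $w_{jm}\rho$ has a limit $\varrho$ modulo $R_j$, and $\hat E\equiv\varrho\hat F\pmod{R_j}$.
\end{proposition}
Proof: The trajectories of $\lambda_j$ increase with $m$ and separate from each other. So either $p+p'=n$, or else $x=x_{jm}(t)+y$ with $p=m$ and $p'=m'$.

\emph{Case $\eta_j>0$.} Here $ia=2i(x+4\alpha_jt)-8\eta_jt$, so $|a|$ is comparable to $|t|$. With $\zeta=iaz$, the last factor in (\ref{d1}) is $e^{\zeta+\varepsilon\zeta^2}$, where $\varepsilon=-ib/a^2\to0$. For each $m$ consider the congruence
$$A\equiv e^{\zeta+\varepsilon\zeta^2}B\pmod{\zeta^n},\qquad\deg A\le m,\quad\deg B\le m'.$$
For $\varepsilon=0$ its solutions are the multiples of the classical Pad\'e pair of $e^\zeta$, whose leading coefficients are $m'!$ and $(-1)^{m'}m!$ \cite[Section 1.2]{BG}. These $n$ equations in $n+1$ unknowns thus have full rank, and we can choose solutions that tend to that pair as $\varepsilon\to0$. Admissibility gives $B(iaz)E\equiv he^{2i\theta(\lambda_j)}A(iaz)F\pmod{z^n}$, that is,
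\begin{equation}\label{d6}
\begin{gathered}
\big(z^{m'}+o(1)\big)E\equiv\kappa_mh\,\big(z^m+o(1)\big)F\pmod{z^n},\\
\kappa_m=(-1)^{m'}\frac{m'!}{m!}(ia)^{m-m'}e^{2i\theta(\lambda_j)}.
\end{gathered}
\end{equation}
By (\ref{d4}), $|\kappa_m|$ is comparable to $e^{-2\eta_j(x-x_{jm})}$. If $p\ge1$, then $\kappa_{p-1}\to0$, and (\ref{d6}) shows that $z^p$ divides $E_\infty$. If $p'\ge1$, then $\kappa_{n-p'}\to\infty$, and $z^{p'}$ divides $F_\infty$. The same argument for the reflected pair shows that $z^p$ divides $F_\infty^*$ and $z^{p'}$ divides $E_\infty^*$. This proves (i).

In (ii) we have $ia/t\to-8\eta_j$. Hence $\kappa_m$ converges, and
$$(2i\eta_j)^{m-m'}\kappa_mh(\lambda_j)=(1+o(1))\,w_{jm}\rho(\lambda_j).$$
The coefficient of $z^{n-1}$ in the limit of (\ref{d6}) now gives $\hat E=\varrho\hat F$ at $\lambda_j$. The reflected pair gives $-\lambda\hat F^*=\varrho\hat E^*$ at $\lambda_j$. Since $\varrho\varrho^*=-\lambda$ there, this means $\hat E=\varrho\hat F$ at $\bar\lambda_j$.

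\emph{Case $\eta_j=0$, $p+p'=n$.} Let $(A,B)$ be the pair of Lemma \ref{l3}. The distance in that lemma is $d=2\min_m|x-x_{jm}|\to\infty$, so $A\to z^n$ and $B\to0$. Put $\tilde F=he^{2i\theta(\lambda_j)}F$. The pairs $(E,\tilde F)$, $(A,B)$ and $(B^*,A^*)$ all satisfy the congruence of the lemma. Therefore
$$u=z^{-2n}(EA^*-\tilde FB^*),\qquad v=z^{-2n}(\tilde FA-EB)$$
are holomorphic on a fixed disc about $\lambda_j$. They are uniformly bounded there by the maximum principle. Since $AA^*-BB^*=z^{2n}$,
\begin{equation}\label{d7}
E=uA+vB^*,\qquad\tilde F=uB+vA^*.
\end{equation}
It follows that $z^n$ divides both $E_\infty$ and $F_\infty$.

\emph{Case $\eta_j=0$, $x=x_{jm}(t)+y$.} With $\delta=|4t|^{-1/2}$, $\zeta=z/\delta$ and $\pm={\rm sgn}\,t$, we have
$$\rho=g\,e^{i(\xi_{n,m}\zeta\pm\zeta^2)},\qquad g=h\,e^{2i\theta(\lambda_j)}e^{2iyz},\qquad
w_{jm}\rho\equiv\omega_{n,m}^{\pm1}\,g\pmod{z^2}.$$
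Passing to a subsequence does not affect (i), so we may assume $g\to g_\infty$. The two pairs of Lemma \ref{l2} give
$$B(z/\delta)E\equiv gA(z/\delta)F,\qquad\tilde B(z/\delta)E\equiv g\tilde A(z/\delta)F\pmod{z^{2n}}.$$
We multiply the first congruence by $\delta^{n-1}$ and the second by $\delta^{n+1}$, and let $\delta\to0$. The result is
$$E_\infty\equiv\omega_{n,m}^{\pm1}\,g_\infty F_\infty\pmod{z^{n+1}},\qquad E_\infty\equiv0\pmod{z^{n-1}}.$$
As $g_\infty(\lambda_j)\ne0$ and $\pi_j=z^{n-1}$, both (i) and (ii) follow. \quad$\blacksquare$

\medskip
Letting $x\to\pm\infty$ at fixed $t$ instead, we obtain the mass.

\begin{proposition}\label{p4}
For every $t$, the solution (\ref{c6}) satisfies
\begin{equation}\label{d8}
\int_{\mathbb R}|q(x,t)|^2dx=4\sum_{j=1}^Jn_j\arg\lambda_j .
\end{equation}
\end{proposition}
Proof: We first show that $E$ has no zero on $(-\infty,0]$. There (\ref{c3}) reads $|E|^2=R+|\lambda||F|^2$, with $R\ge0$. So a zero of $E$ would be an embedded pole $\lambda_j$ at which $F$ also vanishes. Then $E_1=E/z$ and $F_1=F/z$ would satisfy $E_1\equiv\rho F_1$ modulo the real polynomial $R/z$. This polynomial has degree $2N-1$, yet it would divide $E_1E_1^*+\lambda F_1F_1^*$, which is monic of degree $2N-2$. That is impossible.

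Consequently the sum $\Theta(x)$ of the principal arguments of the zeros of $E$ is continuous in $x$. At $\lambda=0$, (\ref{c4}) gives $E_x=2i|f|^2E$. Hence $\Theta_x=|q|^2/2$, and it suffices to prove that $\Theta(\pm\infty)=\pm\sum_jn_j\arg\lambda_j$.

Let $x\to+\infty$. If $\eta_j>0$, the Taylor coefficients of $\rho$ at $\lambda_j$ and of $1/\rho$ at $\bar\lambda_j$ tend to zero. If $\eta_j=0$, then (\ref{d7}) applies with $A\to z^n$ and $B\to0$. So for any limit point of $(E,F)$, the first entry is divisible by $\chi$ and the second by $\chi^*$. By (\ref{c2}), this forces $(E,F)\to(\chi,0)$. In the same way $(E,F)\to(\chi^*,0)$ as $x\to-\infty$.

It remains to decide from which side $n=n_j$ zeros of $E$ approach an embedded pole. In (\ref{d7}) we now have $v\to0$, and $u$ tends to $\chi/z^n$ or $\chi^*/z^n$, which is nonzero at $z=0$. The rescaled pair $a^n(A,B)(\zeta/a)$ is the pair of Lemma \ref{l3} for the parameters $(1,b/a^2)$. Hence $a^nE(\lambda_j+\zeta/a)$ tends, locally uniformly in $\zeta$, to a nonzero multiple of the numerator of the $[n/(n-1)]$ Pad\'e approximant of $e^{i\zeta}$.

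Ehle \cite{Ehle} proved that all poles of the $[(n-1)/n]$ approximant of $e^w$ lie in ${\rm Re}\,w>0$. Equivalently, the $n$ zeros of our numerator lie in ${\rm Im}\,\zeta>0$. By Hurwitz's theorem, the zeros of $E$ approach $\lambda_j$ from above as $x\to+\infty$ and from below as $x\to-\infty$. Their arguments therefore tend to $\pm\pi$, as required. \quad$\blacksquare$

\section{Resolution of the higher-order solitons}

Fix the sign of $t$. Two of the $N$ trajectories (\ref{d4}) either coincide identically or separate as $|t|\to\infty$. A \emph{group} $\Gamma$ is a maximal set of indices $(j,m)$ with a common trajectory $x_\Gamma$. A group contains at most one index from each pole.

Let $p_l$ and $p_l'$ be the numbers of trajectories of $\lambda_l$ that lie, for large $|t|$, strictly to the left and strictly to the right of $x_\Gamma$. For $(j,m)\in\Gamma$ we define, near $\lambda_j$ and $\bar\lambda_j$,
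\begin{equation}\label{e1}
\rho_\Gamma=w_{jm}\,T_j\,\rho,\qquad
T_j=\prod_{l\ne j}\Big(\frac{\lambda-\bar\lambda_l}{\lambda-\lambda_l}\Big)^{p_l-p_l'}.
\end{equation}
Let $R_\Gamma=\prod_{(j,m)\in\Gamma}R_j$, and let $q_\Gamma$ be given by (\ref{c6}) with $(\rho_\Gamma,R_\Gamma)$ in place of $(\rho,R)$. Modulo $R_\Gamma$, the function $\rho_\Gamma$ has the form (\ref{b2}) with polynomials $\gamma_j$ that depend on $t$. So $q_\Gamma(\cdot,t)$ is the profile of a solution with \emph{simple} poles. It is a single soliton if $\Gamma$ has one element, and otherwise a bound state of solitons with equal velocities.

\begin{proposition}\label{p5}
For arbitrary spectral data and every $s\ge0$, the solution (\ref{c6}) satisfies
\begin{equation}\label{e2}
\lim_{t\to\pm\infty}\Big\|q(\cdot,t)-\sum_\Gamma q_\Gamma(\cdot,t)\Big\|_{H^s(\mathbb R)}=0.
\end{equation}
\end{proposition}
Proof: By (\ref{c7}) and (\ref{d8}), the functions $q$ and $q_\Gamma$ are bounded in every $H^s$, uniformly in $t$. By interpolation it is enough to treat $s=0$. It is also enough to show that every sequence $t_\nu\to\pm\infty$ has a subsequence along which (\ref{e2}) holds. We choose the subsequence so that $e^{2i\,{\rm Re}\,\theta(\lambda_j)}$, evaluated at $(x_\Gamma(t_\nu),t_\nu)$, converges for all $j$ and $\Gamma$.

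Fix $\Gamma$. At $x=x_\Gamma(t_\nu)+y$, the function $\rho_\Gamma$ converges modulo $R_\Gamma$ to $\varrho_\Gamma e^{2i\lambda y}$, where $\varrho_\Gamma$ is independent of $y$ and $\varrho_\Gamma\varrho_\Gamma^*\equiv-\lambda$. This limit again has the form (\ref{b2}), with $(x,t)=(y,0)$. Let $Q_\Gamma(y)$ be the corresponding function (\ref{c6}). Its denominator does not vanish, so
\begin{equation}\label{e3}
q_\Gamma(x_\Gamma(t_\nu)+y,t_\nu)\to Q_\Gamma(y)\qquad\text{for every }y.
\end{equation}

We claim that also
\begin{equation}\label{e4}
q(x_\Gamma(t_\nu)+y,t_\nu)\to Q_\Gamma(y)\qquad\text{for every }y.
\end{equation}
The pairs $(E,F)$ at these points are bounded. Let $(E_\infty,F_\infty)$ be any limit point. We apply Proposition \ref{p3} at every pole and put $\Pi=\prod_l\pi_l$, a monic polynomial of degree $N-|\Gamma|$. Part (i) gives
$$E_\infty=\Pi E_\Gamma,\qquad F_\infty=\Pi^*F_\Gamma,$$
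where $E_\Gamma$ is monic of degree $|\Gamma|$ and $\deg F_\Gamma<|\Gamma|$. Since $T_j=\prod_{l\ne j}\pi_l^*/\pi_l$, part (ii) gives
$$E_\Gamma\equiv\varrho_\Gamma e^{2i\lambda y}F_\Gamma\pmod{R_\Gamma}.$$
This is the uniquely solvable problem that defines $Q_\Gamma(y)$. The coefficient of $\lambda^{N-1}$ in $F_\infty$ equals that of $\lambda^{|\Gamma|-1}$ in $F_\Gamma$, so it is $Q_\Gamma(y)/2$. As the limit point was arbitrary, (\ref{e4}) follows.

Proposition \ref{p4} gives, in the $L^2$ norm,
\begin{equation}\label{e5}
\|q_\Gamma\|^2=\|Q_\Gamma\|^2=4\sum_{(j,m)\in\Gamma}\arg\lambda_j,\qquad\|q\|^2=\sum_\Gamma\|Q_\Gamma\|^2.
\end{equation}
A bounded sequence in $L^2$ that converges pointwise converges weakly. Thus (\ref{e4}) holds weakly in $L^2$, and (\ref{e3}) holds strongly because the norms agree. Write $Q_\Gamma^\nu=Q_\Gamma(\cdot-x_\Gamma(t_\nu))$. Inner products between different $Q_\Gamma^\nu$ tend to zero, since the trajectories separate. Therefore
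$$\begin{aligned}
\Big\|q-\sum_\Gamma Q_\Gamma^\nu\Big\|^2&=\|q\|^2-2\sum_\Gamma{\rm Re}\langle q,Q_\Gamma^\nu\rangle+\sum_\Gamma\|Q_\Gamma\|^2+o(1)\\
&=\|q\|^2-\sum_\Gamma\|Q_\Gamma\|^2+o(1),
\end{aligned}$$
and this tends to zero by (\ref{e5}). Since $\|q_\Gamma-Q_\Gamma^\nu\|\to0$, the proof is complete. \quad$\blacksquare$

\medskip
In particular, suppose that the $\alpha_j$ are distinct. Then every group has one element, and $q$ splits into $N$ single solitons. The soliton $(j,m)$ is (\ref{c8}) or (\ref{c9}) with the pole $\lambda_j$ and the phase
$$\varphi=2\theta+\gamma_j-i\log(w_{jm}T_j).$$
In (\ref{e1}) we then have $p_l-p_l'=\epsilon_{jl}n_l$, where $\epsilon_{jl}={\rm sgn}\big((\alpha_l-\alpha_j)t\big)$. For $\eta_j>0$, the center of the soliton is at
\begin{equation}\label{e6}
\begin{aligned}
x=-4\alpha_jt+\frac1{2\eta_j}\Big[&(m-m')\log(16\eta_j^2|t|)+\log\frac{m'!}{m!}-{\rm Im}\,\gamma_j(\lambda_j)\\
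&+\sum_{l\ne j}\epsilon_{jl}n_l\log\Big|\frac{\lambda_j-\bar\lambda_l}{\lambda_j-\lambda_l}\Big|\Big].
\end{aligned}
\end{equation}
For $\eta_j=0$, it is at
\begin{equation}\label{e7}
x=-4\lambda_jt+\xi_{n_j,m}|t|^{1/2}-\frac12\gamma_j'(\lambda_j)+\sum_{l\ne j}\frac{\epsilon_{jl}n_l\eta_l}{|\lambda_j-\lambda_l|^2}.
\end{equation}
An embedded pole contributes the factor $1$ to $T_j$. So, whatever its order, it changes neither the positions nor the phases of the solitons of the other poles.

As an example, (\ref{d2}) gives
$$P_1=\xi,\qquad P_2=\frac{\xi^4-12}{12},\qquad P_3=\frac{\xi(\xi^8-72\xi^4-2160)}{8640}.$$
At the zeros $\pm12^{1/4}$ of $P_2$ we find $\omega_{2,m}=(c_2-c_1^2)/c_2=-e^{i\pi/3}$. For a single double pole $\lambda_1=-1$ with $\gamma_1=0$, Proposition \ref{p5} therefore reads
$$q=4e^{2ix-4it\mp i\pi/3}\sum_{\epsilon=\pm1}\frac1{1-4i\big(x-4t-\epsilon\,12^{1/4}|t|^{1/2}\big)}+o(1),\qquad t\to\pm\infty .$$

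\section{Discussions}

Proposition \ref{p2} also applies to the massive Thirring model. In \cite{ZHFP}, the denominator of the $n$th rational solution is a constant multiple of
$$W=\det\big(\Lambda\phi,\dots,\Lambda^n\phi,\ \psi,\dots,\Lambda^{n-1}\psi\big).$$
Here $\Lambda+I$ is the lower shift matrix of size $2n$, and
$$\phi=e^{i\Omega}\phi_0,\qquad\psi=e^{-i\Omega}\psi_0,\qquad\Omega=\tfrac14\big[(t+x)\Lambda+(t-x)\Lambda^{-1}\big],$$
where $\phi_0,\psi_0$ are constant vectors with nonzero first entries. Give $x$ the weight $1$ and $t$ the weight $2$. The part of $W$ of highest weight has the form $|t|^{n^2/2}\hat p_n(x/|t|^{1/2})$. The conjecture of \cite{ZHFP} is that $\hat p_n$ has exactly $n$ real roots.

To prove it, identify $\mathbb C^{2n}$ with power series modulo $z^{2n}$, so that $\Lambda$ is multiplication by $z-1$. Divide all columns by $\psi$, and use column operations to replace powers of $z-1$ by powers of $z$. This turns $W$ into a nonzero constant times $\det(g_{r+s+1})_{r,s=0}^{n-1}$, where
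$$\sum_rg_rz^r=\big(1+O(z)\big)\exp\Big[i\Big(xz-\frac t2z^2\Big)+x\,O(z^2)+t\,O(z^3)\Big]$$
and the $O$-terms are independent of $(x,t)$. Thus $g_r$ equals $c_r(x,-t/2)$ up to terms of lower weight. By (\ref{A4}), $\hat p_n(\upsilon)$ is a nonzero multiple of $P_n(\sqrt2\,\upsilon)$, and the conjecture follows from Proposition \ref{p2}. Theorem 3 of \cite{ZHFP}, which gives in particular the mass $4\pi n$ of the $n$th rational solution, is therefore unconditional.

Our results concern the zero seed, and the compactness argument gives no rate in (\ref{e2}). We have not treated the interaction of embedded poles with radiation, or the stability of these solutions.

\section{Appendix}

This Appendix contains the proof of Proposition \ref{p2} and the Pad\'e pairs used in Section 4. Until Lemma \ref{l3}, $\xi$ is real, $c_r=c_r(\xi,1)$, and $\varrho_\xi(\zeta)=e^{i(\xi\zeta+\zeta^2)}$. Note that $\varrho_\xi^*=1/\varrho_\xi$.

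\begin{lemma}\label{l1}
Let $(A,B)\ne(0,0)$ have degree at most $n-1$, and let $A\equiv\varrho_\xi B\pmod{\zeta^l}$ with $l\ge2n-1$. Then $A$ and $B$ have degree exactly $n-1$, and their leading coefficients have equal modulus. The same congruence holds for
\begin{equation}\label{A1}
\tilde A=\zeta A',\qquad\tilde B=\zeta B'+i\zeta(\xi+2\zeta)B.
\end{equation}
\end{lemma}
Proof: The polynomial $AA^*-BB^*$ has degree at most $2n-2$ and is divisible by $\zeta^l$, so it vanishes. Hence $A$ and $B$ have a common degree $d$, and their leading coefficients have equal modulus. Applying $\zeta\partial_\zeta$ to the congruence gives the claim about (\ref{A1}). It follows that $\zeta^l$ divides
$$A\tilde B-\tilde AB=\zeta(AB'-A'B)+i\zeta(\xi+2\zeta)AB,$$
which has degree exactly $2d+2$. Thus $2d+2\ge2n-1$, and so $d=n-1$. \quad$\blacksquare$

\medskip
Let $M_0=(c_{r+s})$ and $M_1=(c_{r+s+1})$, with $0\le r,s\le n-1$. To a vector $\beta\in\mathbb C^n$ we associate $B=\sum_s\beta_s\zeta^{n-1-s}$. Then $(M_0\beta)_r$ and $(M_1\beta)_r$ are the coefficients of $\zeta^{n-1+r}$ and $\zeta^{n+r}$ in $\varrho_\xi B$. If $M_1\beta=0$, the Taylor polynomial $A$ of $\varrho_\xi B$ of order $n-1$ satisfies $A\equiv\varrho_\xi B\pmod{\zeta^{2n}}$. So Lemma \ref{l1} gives
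\begin{equation}\label{A2}
M_1\beta=0,\quad\beta\ne0\quad\Longrightarrow\quad\beta_0\ne0.
\end{equation}

\begin{lemma}\label{l2}
Let $\xi$ be a real zero of $P_n$. Then the quotient $\omega$ in (\ref{d3}) is defined at $\xi$, and $|\omega|=1$. For either sign, the congruence
$$A\equiv e^{i(\xi\zeta\pm\zeta^2)}B\pmod{\zeta^{2n}}$$
has a solution with $\deg A=\deg B=n-1$ and $A/B\to\omega^{\pm1}$ as $\zeta\to\infty$. It also has a solution $(\tilde A,\tilde B)$ with $\deg\tilde A\le n-1$ and $\deg\tilde B=n+1$.
\end{lemma}
Proof: For the upper sign, take the pair $(A,B)$ given by a null vector $\beta$ of $M_1$, and the pair (\ref{A1}). Let $A_0$ be the leading coefficient of $A$, so that $|A_0|=|\beta_0|\neq0$.

The matrix $M_0$ is invertible. Indeed, a null vector would give a pair with $\deg A\le n-2$ that satisfies the congruence modulo $\zeta^{2n-1}$, contrary to Lemma \ref{l1}. Since $M_0\beta=(A_0,0,\dots,0)^T$, Cramer's rule gives
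$$\beta_0\det M_0=A_0\det(c_{r+s+2})_{r,s=0}^{n-2}.$$
Hence the last determinant is nonzero and $\omega=A_0/\beta_0$. For the lower sign, replace each polynomial $S(\zeta)$ by $S^*(-\zeta)$. \quad$\blacksquare$

\medskip\noindent
Proof of Proposition \ref{p2}: Define $H(\xi)=(H_{rs})_{r,s=0}^{n-1}$ by
\begin{equation}\label{A3}
\frac{\varrho_\xi(\zeta)\varrho_\xi^*(w)-1}{i(\zeta-w)}=\sum_{r,s\ge0}H_{rs}\zeta^rw^s.
\end{equation}
Conjugating the coefficients of the left side interchanges $\zeta$ and $w$, so $H$ is Hermitian. The left side also equals $-i\varrho_\xi^*(w)\sum_{r,s}c_{r+s+1}\zeta^rw^s$. Hence $H=-iM_1L$, where $L$ is upper triangular with entries $L_{rs}=\bar c_{s-r}$ for $s\ge r$. Since $c_0=1$, we get $P_n=\det H$, and $P_n$ is real. Differentiating (\ref{A3}) in $\xi$ gives
$$\frac{dH}{d\xi}=cc^\dagger,\qquad c=(c_0,\dots,c_{n-1})^T.$$

Suppose that $Hv=0$ and $v\neq0$. Then $\beta=Lv$ is a null vector of $M_1$, and $c^\dagger v=\beta_0\ne0$ by (\ref{A2}). So the functional $c^\dagger$ is injective on the kernel of $H$, which is therefore one-dimensional. The vanishing eigenvalue has the derivative $|c^\dagger v|^2/|v|^2>0$. Consequently every real zero of $P_n$ is simple, and the number of negative eigenvalues of $H$ drops by exactly one as $\xi$ increases through it.

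Finally, $c_r$ is a polynomial in $\xi$ with leading term $(i\xi)^r/r!$. Integrating $cc^\dagger$, we obtain for large $|\xi|$
$$H=\xi\,S\big(K+O(1/|\xi|)\big)S^\dagger,\qquad S={\rm diag}\Big(\frac{(i\xi)^r}{r!}\Big),\quad K_{rs}=\frac1{r+s+1}.$$
The Hilbert matrix $K$ is positive definite. Hence $\deg P_n=n^2$, and $H$ has $n$ negative eigenvalues near $-\infty$ and none near $+\infty$. So $P_n$ has exactly $n$ real zeros. The statement about $\omega_{n,m}$ is contained in Lemma \ref{l2}. \quad$\blacksquare$

\begin{lemma}\label{l3}
Let $a,b$ be real, and suppose that $d=\min_m\big|a-\xi_{n,m}|b|^{1/2}\big|>0$. Then there is a unique pair of polynomials with
$$A\equiv e^{i(az+bz^2)}B\pmod{z^{2n}},\qquad A\text{ monic of degree }n,\quad\deg B\le n-1.$$
It depends continuously on $(a,b)$ and satisfies $AA^*-BB^*=z^{2n}$. For $d\ge1$, the coefficients of $A-z^n$ and of $B$ are bounded by $C/d$, where $C$ depends only on $n$.
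\end{lemma}
Proof: With $B=\sum_s\beta_sz^{n-1-s}$, the conditions are
$$\sum_sc_{r+s+1}(a,b)\beta_s=\delta_{r0},\qquad0\le r<n.$$
The polynomial $c_r(a,b)$ is homogeneous of weight $r$ when $a$ and $b$ have weights $1$ and $2$. Moreover $c_r(a,-b)=(-1)^r\overline{c_r(a,b)}$. As $P_n$ is real, the determinant of the system is
\begin{equation}\label{A4}
D=\det\big(c_{r+s+1}(a,b)\big)=i^n|b|^{n^2/2}P_n\big(a/|b|^{1/2}\big),
\end{equation}
extended by continuity to $b=0$. Proposition \ref{p2} implies that
$$|P_n(\xi)|\ge C^{-1}(1+|\xi|)^{n^2-1}\min_m|\xi-\xi_{n,m}|$$
for real $\xi$. Hence $|D|\ge C^{-1}Y^{n^2-1}d$, where $Y=|a|+|b|^{1/2}$. This gives existence, uniqueness and continuity.

The cofactor that determines $\beta_s$ has weight $n^2-s-1$, so $|\beta_s|\le CY^{-s}/d$. The coefficient of $z^{n-1-s}$ in $A$ is $\sum_{r\ge s}c_{r-s}(a,b)\beta_r$ and obeys the same bound. Since $d\le CY$, the stated estimate follows for $d\ge1$. Lastly, $AA^*-BB^*$ is monic of degree $2n$ and divisible by $z^{2n}$, so it equals $z^{2n}$. \quad$\blacksquare$

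\end{document}
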